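\documentclass[pre,a4paper,twocolumn,floatfix]{revtex4}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}

\newcommand{\Seq}{S^{\mathrm{eq}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Memory effects in glasses: the full range of Kovacs responses
  allowed by an energy landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A glass which has the energy and the temperature of an equilibrium state
can still evolve, and its energy then shows the Kovacs hump. For a master
equation with detailed balance, linear response theory predicts a single
positive hump which stays below the initial energy. We determine what is
possible when the temperature jumps are finite. Three states are enough to
get a hump of either sign, and arbitrarily large compared with the initial
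energy excess. For any number of states, the second law confines the energy
to a band, given by an equal-area rule on the equilibrium caloric curve.
Our main result is the converse. For the spectrum of $n$ identical units,
every continuous curve in this band which starts and ends at the
equilibrium energy is, for $n\to\infty$, the Kovacs response of a landscape
with Arrhenius rates and equal prefactors. The entropy can be prescribed at
the same time. At finite $n$ we obtain the highest hump and the deepest dip
over all landscapes, up to a bounded error. They miss the edges of the band
by an amount which corresponds to an entropy production of $2\ln n$.
\end{abstract}

\maketitle

\section{Introduction}

A glass keeps a record of its thermal history, and the experiment of Kovacs
\cite{KOVACS} is one of the most direct ways to read it. A sample in
equilibrium at $T_0$ is quenched to a low temperature $T_1$, where it ages.
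When its volume, or its energy, reaches the equilibrium value for an
intermediate temperature $T_2$, the thermostat is switched to $T_2$.
Although the measured quantity already has its final value, it goes through
a hump before it settles.

Peyrard and Garden \cite{PG} showed that three metastable states connected
by activated transitions are sufficient to produce this effect. They solved
the model for jumps of any size, traced the hump to its two relaxation
modes, and suggested extending the approach to $N$ states. This raises two
questions: i) which responses can an energy landscape produce, ii) how
large can they be?

The general answers known so far concern linear dynamics. For a master
equation with detailed balance, Prados and Brey \cite{PRADOS} proved that,
in linear response, the hump is positive, has a single maximum, and stays
below the direct relaxation from $T_0$ to $T_2$. Degro and Dzubiella
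\cite{DEGRO1} obtained the same properties for a linear Langevin equation
with a completely monotone memory kernel. For this equation, Degro et al.\
\cite{DEGRO2} expressed the largest hump in terms of the stored energy, and
left the nonlinear case open. Large jumps have been studied in particular
models \cite{BERTIN,DIEZEMANN,GODRECHE}, where the hump keeps its usual
appearance. Inverted or giant humps are known in driven granular and active
systems \cite{TRIZAC,KURSTEN}, which do not obey detailed balance.

Here we answer both questions for finite jumps, within the class of models
of Ref.~\cite{PG}. None of the three linear-response properties survives.
In a large system {\em the second law is the only constraint on the Kovacs
response}, and we find the exact leading correction to this statement at
finite size.

Section~\ref{sec:model} defines the model and the protocol.
Section~\ref{sec:three} shows that three states already give inverted and
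giant humps. The general results are presented in
Sec.~\ref{sec:analytical}, and Sec.~\ref{sec:thermo} examines their
consequences for the fictive temperature and the entropy. The longer proofs
are given in the appendices.

\section{Model}
\label{sec:model}

The system has $N$ states with energies $E_i$. Some pairs of states are
linked by a saddle point of energy $V_{ij}=V_{ji}>\max(E_i,E_j)$, and these
links form a connected network. With $k_B=1$ and $\beta=1/T$, the
occupation probabilities obey
\begin{align}
  \frac{dP_i}{dt}&=\sum_j\left(P_jW_{j\to i}-P_iW_{i\to j}\right),
  \nonumber\\
  W_{i\to j}&=\omega_{ij}\,e^{-\beta(V_{ij}-E_i)} ,
  \label{eq:master}
\end{align}
with $\omega_{ij}=\omega_{ji}$. We call {\em spectrum} the list of the
$E_i$, and {\em landscape} a choice of links and saddle points for this
spectrum. All the landscapes that we build have $\omega_{ij}=1$ on every
link, as in Ref.~\cite{PG}. Our bounds hold more generally, for any rates
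which obey detailed balance and are constant in time at fixed temperature.

The energy and the entropy are $E=\sum_iP_iE_i$ and
$S=-\sum_iP_i\ln P_i$. The equilibrium distribution is
$\pi^\beta_i=e^{-\beta E_i}/Z(\beta)$, with mean energy $U(\beta)$. We
denote by $\Seq(U)$ the largest entropy compatible with a mean energy $U$.
This function is strictly concave, and its slope $\beta(U)$ is the inverse
of $U(\beta)$. The slope is negative in the upper part of the spectrum. We
also use the relative entropy $D(P\|P')=\sum_iP_i\ln(P_i/P'_i)$.

The protocol involves three temperatures $T_1<T_2<T_0$. We write
$\beta_a=1/T_a$ and $U_a=U(\beta_a)$. The system starts from
$\pi^{\beta_0}$ and ages at $T_1$ until the first time $t_w$ at which
$E=U_2$. It then evolves at $T_2$. Counting the time from this switch, the
Kovacs response is
\begin{equation}
  K(t)=E(t)-U_2 , \qquad K(0)=K(\infty)=0 .
\end{equation}

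To discuss large systems we take the spectrum of $n$ identical units. Each
unit has a finite number of levels, not all equal, and $E_i$ is the sum of
the energies of the units. The landscape remains arbitrary, so that the
units may move cooperatively. Lower-case letters denote quantities per
unit, for instance $u_a=U_a/n$ and $s(u)=\Seq(nu)/n$, which do not depend
on $n$. The temperatures are kept fixed when $n$ grows.

\section{A three-state example}
\label{sec:three}

Let us take $E_1=0$, $E_2=\varepsilon$, $E_3=1$, with $V_{12}=2$ and two
different values larger than $3$ for $V_{13}$ and $V_{23}$. We fix $T_2$
and a number $0<\theta<1/(2+e^{-\beta_2})$, and we choose $T_0$ such that
$U_0-U_2=\theta\varepsilon$. For small $\varepsilon$ this gives
$T_0-T_2=O(\varepsilon)$, and the initial population of state 2 exceeds
$\theta$.

When $T_1\to0$ at fixed $\varepsilon$, all the rates become negligible
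compared with $W_{2\to1}$. Aging then only moves probability from state 2
to state 1, and it stops when the amount $\theta$ has been moved. If we
next let $\varepsilon\to0$, the deviation from equilibrium at the switch
tends to
\begin{equation}
  P(0)-\pi^{\beta_2}=\theta\,(1,-1,0) .
\end{equation}
In this limit $K=P_3-\pi_3^{\beta_2}$, and Eq.~(\ref{eq:master}) gives its
initial slope. As $K$ is a sum of two exponentials and vanishes at $t=0$,
\begin{equation}
  K(t)=\theta\left(e^{-\beta_2V_{13}}-e^{-\beta_2V_{23}}\right)
  \frac{e^{-t/\tau_2}-e^{-t/\tau_1}}{1/\tau_1-1/\tau_2} ,
  \label{eq:three}
\end{equation}
where $\tau_1<\tau_2$ are the relaxation times at $T_2$.

The response has the sign of $V_{23}-V_{13}$. Its height stays finite while
$U_0-U_2$ tends to zero. Therefore {\em the normalized hump $K/(U_0-U_2)$
of a three-state system can be arbitrarily large, with either sign}, whereas
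linear response confines it between 0 and 1. The reason is that aging
creates a large imbalance between states 1 and 2 with almost no change in
energy. At $T_2$ this imbalance fills or empties state 3, depending on
which of the two states is better connected to it.

The shape, however, is still a single hump. With $N$ states, $dK/dt$ is a
sum of at most $N-1$ real exponentials, so that $K$ has at most $N-2$
extrema. To find the full range of responses we have to let $N$ grow.

\section{Analytical analysis}
\label{sec:analytical}

\subsection{Equal-area rule}

At constant temperature, $\beta E-S=D(P\|\pi^\beta)-\ln Z$ cannot increase.
Applied to the aging stage, this shows that the entropy at the switch is at
least
\begin{equation}
  S_w=\Seq(U_0)-\beta_1(U_0-U_2) .
  \label{eq:Sw}
\end{equation}
Its deficit with respect to equilibrium at $T_2$ is therefore at most
\begin{equation}
  \Delta=\Seq(U_2)-S_w=\int_{U_2}^{U_0}\left[\beta_1-\beta(U)\right]dU .
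  \label{eq:Delta}
\end{equation}
In the last stage we follow the excess free energy, divided by $T_2$,
\begin{equation}
  \Phi(t)=\beta_2\left[E(t)-U_2\right]-\left[S(t)-\Seq(U_2)\right] .
  \label{eq:Phi}
\end{equation}
It starts from $\Phi(0)\le\Delta$ and decreases to zero. Since
$S\le\Seq(E)$, we get
\begin{equation}
  J\big(E(t)\big)\le\Phi(t)\le\Delta ,
  \label{eq:necessary}
\end{equation}
where
\begin{align}
  J(U)&=\beta_2(U-U_2)-\Seq(U)+\Seq(U_2) \nonumber\\
      &=\int_{U_2}^{U}\left[\beta_2-\beta(U')\right]dU' .
\end{align}
The function $J$ is convex, with its minimum $J=0$ at $U_2$. From now on we
assume that $J(U)=\Delta$ has two roots $U_-<U_2<U_+$ strictly inside the
spectrum. For $n$ units this condition does not depend on $n$, and it holds
whenever the jumps are not too large. We write $\beta_\pm=\beta(U_\pm)$.

\medskip
\noindent{\bf Result I.} {\em For any landscape, $U_-\le E(t)\le U_+$ at
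all times, where}
\begin{equation}
  \int_{U_2}^{U_\pm}\left[\beta_2-\beta(U)\right]dU
  =\int_{U_2}^{U_0}\left[\beta_1-\beta(U)\right]dU .
  \label{eq:area}
\end{equation}

The band $[U_-,U_+]$ is thus obtained by matching two areas on the
equilibrium caloric curve. As $J(U_0)<\Delta$, its upper edge always lies
{\em above the initial energy} $U_0$.

\subsection{Shape of the response}

Result I is an elementary consequence of the second law. One could expect
it to be far from optimal, because nothing drives the system except two
temperature jumps, and the same barriers must serve for both stages.
Actually it leaves no room for improvement in a large system. Let
$\delta=\Delta/n$ and $j(u)=J(nu)/n$.

\medskip
\noindent{\bf Result II.} {\em Let $u(t)$ and $\phi(t)$ be continuous
functions for $t\ge0$. Assume that $u(0)=u_2$, that $\phi$ is nonincreasing
and tends to zero, and that}
\begin{equation}
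  j\big(u(t)\big)\le\phi(t)\le\delta .
  \label{eq:admissible}
\end{equation}
{\em Then, for any $\eta>0$ and all large enough $n$, there is a landscape
with unit prefactors, and a time unit $\tau$, such that for all $t\ge0$}
\begin{equation}
  \left|\frac{E(\tau t)}{n}-u(t)\right|
  +\left|\frac{\Phi(\tau t)}{n}-\phi(t)\right|<\eta .
\end{equation}

The hypotheses are exactly the necessary conditions found above. If only
the energy is prescribed, we can take $\phi(t)=\sup_{t'\ge t}j(u(t'))$.
Therefore {\em the curves which can be approached by $E/n$ are precisely
the continuous curves which start from $u_2$, tend to $u_2$, and stay in
$[u_-,u_+]$.} They include dips, rebounds above the initial energy, and any
number of oscillations between the two edges of the band.

The proof, given in Appendix~\ref{app:shape}, relies on two ideas. First, a
landscape can isolate a small subset of the states which have a given
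energy. Such a cluster has any entropy that we wish below the equilibrium
value. A chain of clusters with decreasing free energies is followed in one
direction only, whatever their energies. Second, a single low pass and a
large number of higher passes exchange their roles when the temperature
changes. This acts as a switch. At $T_1$ the system falls into the first
cluster of the chain through the low pass. At $T_2$ it leaves through the
high ones, instead of going back.

\subsection{Finite size}
\label{sec:size}

A finite system cannot reach the edges of the band. Let $K_+(n)$ be the
supremum and $K_-(n)$ the infimum of $K(t)$, over all times and all
landscapes on the spectrum of $n$ units.

\medskip
\noindent{\bf Result III.} {\em When $n\to\infty$,}
\begin{equation}
  K_\pm(n)=U_\pm-U_2-\frac{2\ln n}{\beta_2-\beta_\pm}+O(1) .
  \label{eq:log}
\end{equation}
{\em This holds whether the prefactors are arbitrary or all equal to one.}

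\medskip
As $\beta_+<\beta_2<\beta_-$, the correction narrows the band on both
sides. The first term is extensive, and the error stays bounded. There is
no term in $\sqrt n$, although the initial energy fluctuates by this
amount.

The logarithm has a simple origin. Shiraishi and Saito \cite{SHIRAISHI}
showed that a relaxation with detailed balance and constant rates produces
an entropy of at least $D(P^{\mathrm{ini}}\|P^{\mathrm{fin}})$. A stage
which leaves only a fraction $q$ of the probability at its starting energy
thus dissipates about $\ln(1/q)$ or more. The fraction left behind costs an
amount of order $nq$. The best compromise is $q\sim1/n$, and each of the
two stages then contributes $\ln n$. Appendix~\ref{app:bound} proves that
no landscape does better, and Appendix~\ref{app:optimal} builds one which
does as well.

\section{What does the hump tell us about the state of the glass?}
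\label{sec:thermo}

\subsection{Fictive temperature}

Let us define the fictive temperature by $E=U(1/T_f)$. To leading order in
the jumps, $\Delta$ and $J$ are quadratic, and Eq.~(\ref{eq:area}) becomes
\begin{equation}
  |T_f-T_2|\le\sqrt{(T_0-T_2)(T_0+T_2-2T_1)} .
  \label{eq:Tf}
\end{equation}
This can be compared with linear response \cite{PRADOS}, which gives
$T_f-T_2=(T_0-T_1)[\varphi(t_w+t)-x\,\varphi(t)]$. Here $\varphi$ is the
normalized relaxation function and $x=\varphi(t_w)=(T_2-T_1)/(T_0-T_1)$.
As $\varphi(t_w+t)$ is smaller than both $x$ and $\varphi(t)$, and the hump
is positive,
\begin{equation}
  0\le T_f-T_2\le\frac{(T_0-T_2)(T_2-T_1)}{T_0-T_1} .
  \label{eq:linear}
\end{equation}
For $T_0-T_2=T_2-T_1=\delta T$, linear response allows at most
$\delta T/2$, while suitable landscapes approach $\pm\sqrt3\,\delta T$.

The two statements correspond to different orders of limits.
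Equation~(\ref{eq:linear}) holds when the jumps tend to zero for a given
landscape. Equation~(\ref{eq:Tf}) is approached when the jumps are fixed,
however small, and $n$ grows. The barriers of our landscapes grow with $n$,
so that a small change of temperature is enough to reorder the rates.

\subsection{Entropy}

The entropy of a glass is not measured directly, but the hump sets a limit
on it. Since $\Phi$ decreases, Eqs.~(\ref{eq:Phi}) and
(\ref{eq:necessary}) give
\begin{equation}
  \Seq(U_2)-S(0)\ge\max_tJ\big(U_2+K(t)\big) .
  \label{eq:infer}
\end{equation}
This bound only involves the measured response and the equilibrium heat
capacity. By Result II, the deficit per unit can take any value between the
right-hand side and $\Delta$, both divided by $n$, for the same response.
So {\em no better estimate of the extensive entropy deficit can be deduced
from these data} without an assumption on the landscape.

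Reference~\cite{PG} also introduced a fictive temperature $dE/dS$, which
depends on the path and can diverge or become negative. Result II shows how
free this path is. Any continuous curve of the $(E,S)$ plane which starts
at $E=U_2$ with $S\ge S_w$, stays below $\Seq(E)$ and goes down in free
energy to equilibrium is approached by some landscape.

\section{Discussion}
\label{sec:discussion}

Three states are sufficient for the Kovacs effect \cite{PG}, and we have
seen that they are also sufficient to invert it. In the linear model of
Ref.~\cite{DEGRO1} an inverted hump signals a nonreciprocal coupling, and
in Refs.~\cite{TRIZAC,KURSTEN} unusual humps are found in driven systems.
Our results show that, at finite jumps, the sign or the number of the humps
cannot prove that detailed balance is broken. An excursion outside the band
(\ref{eq:area}) would, on the contrary, exclude any thermal dynamics of the
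form (\ref{eq:master}).

The second law has been applied to the Kovacs effect before, within a model
of coupled subsystems \cite{BOUCHBINDER}. The closest result on the size of
the hump is that of Ref.~\cite{DEGRO2}, which optimizes the waiting time
for a given linear dynamics. We optimize over the dynamics, with no
linearization, and the answer only depends on equilibrium data.

The idea that the free energy alone decides what a large system can do
comes from the resource theory of thermodynamics \cite{BRANDAO}, where
corrections of relative order $n^{-1/2}$ are known for conversions between
given states \cite{CHUBB}. Its Markovian version \cite{LOSTAGLIO} lets an
operator turn the transitions on and off at will. In the Kovacs experiment
there is no such control. The landscape is fixed and only the temperature
changes. Result II shows that this restriction costs nothing at the
extensive level, and Result III gives its cost at finite size.

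The cooperative motions that we use do not have to involve the whole
sample. Many independent copies of a block of $n$ units have the same
response per unit as one block. For a material made of such identical
blocks, Eq.~(\ref{eq:log}) says that the best distance to the edge of the
band, per unit, decreases as $(\ln n)/n$.

Our landscapes are nevertheless designed for the purpose. A transition may
change many units at once, and the time unit $\tau$ can be very long. We do
not claim that they describe a typical glass. They show that the ordinary
hump seen in experiments must come from additional properties, such as
moderate barriers or local moves, rather than from activated dynamics and
detailed balance alone. Finding the range of responses under such
restrictions remains an open problem.

\appendix

\section{Clusters and switches}
\label{app:tools}

In the appendices, $c$ and $c'$ are positive constants, independent of $n$,
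which may change from line to line. A quantity is called negligible if it
is smaller than any power of $1/n$.

\subsection{Counting the states}

Under $\pi^\beta$ the energy is a sum of $n$ independent bounded variables.
Hoeffding's inequality \cite{HOEFFDING} gives
\begin{equation}
  \pi^\beta\big(|E_i-U(\beta)|>x\big)\le2e^{-cx^2/n} .
  \label{eq:hoeffding}
\end{equation}
Let $\Omega(U)$ be the number of states in the window $[U,U+w)$. For
$\beta=\beta(U)$ we have $\pi^\beta_i=\exp[-\Seq(U)-\beta(E_i-U)]$. By the
Berry--Esseen theorem \cite{FELLER}, the probability of the window is
$n^{-1/2}[w/\sqrt{2\pi v}+O(1)]$, where $v$ is the variance for one unit
and the $O(1)$ term is bounded independently of $w$ for large $n$. We fix
$w$ large enough for the first term to dominate. Then
\begin{equation}
  c\le\sqrt n\;\Omega(U)\,e^{-\Seq(U)}\le c' ,
  \label{eq:window}
\end{equation}
uniformly when $U/n$ stays in a closed interval strictly inside the
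spectrum. The number of distinct energies is polynomial in $n$, so that
each such window contains one level with degeneracy
$\exp[\Seq(U)-O(\ln n)]$.

\subsection{Reduced dynamics}

Let us divide the states into clusters, and link all the pairs inside each
cluster by saddle points at a common height. Between clusters $a$ and $b$
we open $m_{ab}$ links at height $V_{ab}+V_\infty$, where $m_{ab}$ is any
integer up to the product $|a||b|$ of their sizes. With the time measured
in units of $\Lambda=e^{\beta V_\infty}$, the generator is
$\Lambda L_0+L_1$, where $L_0$ acts inside the clusters.

Let $\Pi$ be the projector which replaces $P$ by the Gibbs distribution
inside each cluster, without changing the weights of the clusters. We have
$L_0\Pi=\Pi L_0=0$, and $L_0$ has a gap $\gamma>0$ on the range of $1-\Pi$.
At fixed $n$, Duhamel's formula gives
$P(t)(1-\Pi)=O(e^{-\Lambda\gamma t}+1/\Lambda)$, where the first term is
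absent if $P(0)=P(0)\Pi$. Inserting this in $d(P\Pi)/dt=PL_1\Pi$ shows
that, on bounded time intervals and up to $O(1/\Lambda)$, the weights of
the clusters obey a master equation with the rates
\begin{equation}
  W_{a\to b}=\frac{g_{ab}}{Z_a} ,\qquad g_{ab}=m_{ab}\,e^{-\beta V_{ab}} ,
  \label{eq:reduced}
\end{equation}
where $Z_a=\sum_{i\in a}e^{-\beta E_i}$. This is the usual averaging over
fast transitions \cite{KURTZ}. For each $n$ we take $V_\infty$ so large
that its errors are negligible over the times that we consider, at both
temperatures. All saddle points then lie above the states that they join.
If the network is not connected, we complete it by still higher links,
whose effect is negligible too.

\subsection{Aging through a switch}
\label{app:switch}

A {\em switch} is made of three clusters $\cA,\cB,\cC$, with
$|\cB|\ge e^{cn}$. There is one link between $\cA$ and $\cB$, and all
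$|\cB||\cC|$ links are open between $\cB$ and $\cC$. We set
$\bar\beta=(\beta_1+\beta_2)/2$ and
$V_{\cB\cC}-V_{\cA\cB}=\ln(|\cB||\cC|)/\bar\beta$. Then
\begin{equation}
  g_{\cB\cC}/g_{\cA\cB}=(|\cB||\cC|)^{1-\beta/\bar\beta} .
  \label{eq:switch}
\end{equation}
This ratio is exponentially small at $T_1$ and exponentially large at
$T_2$.

Consider one or several disjoint switches, labeled by $z$, in which $\cA_z$
and $\cB_z$ have no other links to the outside. We assume that:

(a) the energies in $\cA_z$ are $U_0+O(n^{2/3})$, and the initial weights
$a_z=\pi^{\beta_0}(\cA_z)$ sum to one up to a negligible amount;

(b) the energies in $\cB_z$ lie in $[U_2-b-w,U_2-b)$, for a constant $b>0$;

(c) $Z_{\cA_z}/Z_{\cB_z}\le\rho/n$ at $T_1$, for a constant $\rho$ with
$\rho\,(u_0-u_2)<b/2$.

We choose the heights $V_{\cA_z\cB_z}$ so that all the rates
$\cA_z\to\cB_z$ are equal at $T_1$, and we take their inverse as the time
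unit. The rates $\cB_z\to\cA_z$ are then at most $\rho/n$, and the rates
$\cB_z\to\cC_z$ are exponentially small. Up to the time $2\ln n$, only a
negligible probability is found outside the $\cA_z$ and $\cB_z$. The total
weight $p$ of the $\cA_z$ obeys $dp/dt\le-p+\rho/n$, so that
$p\le e^{-t}+\rho/n$. At $t=2\ln n$ this gives
$E-U_2\le\rho(u_0-u_2)-b+o(1)<0$. Hence $t_w<2\ln n$. At $t_w$ the
condition $E=U_2$ implies
\begin{equation}
  p\,\big[U_0-U_2-O(n^{2/3})\big]\le b+w+o(1) ,
\end{equation}
that is $p=O(1/n)$. We conclude that {\em at the end of aging the clusters
$\cB_z$ have the weights $a_z$, up to a total error $O(1/n)$.}

\section{A landscape with a prescribed response}
\label{app:shape}

We first make the hypotheses of Result II strict. For a small $\xi>0$, we
replace $u-u_2$ by $(1-\xi)(u-u_2)$, and $\phi$ by
$(1-\xi)\phi+\xi\delta e^{-t}/2$. This changes both functions by $O(\xi)$.
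Since $j$ is convex and $j(u_2)=0$, we now have $j(u)<\phi<\delta$, and
$\phi$ is strictly decreasing. The entropy per unit that we want to obtain
is
\begin{equation}
  \sigma(t)=s(u_2)+\beta_2[u(t)-u_2]-\phi(t) .
\end{equation}
The inequality $\phi>j(u)$ means that $\sigma<s(u)$. The inequality
$\phi<\delta=j(u_-)$ gives $\sigma>s(u_-)+\beta_2(u-u_-)>0$.

We fix a large integer $\nu$ and set $m=\nu^2$. For $k=0,\dots,m$, the
cluster $\cB_k$ consists of $\lceil e^{n\sigma(k/\nu)}\rceil$ states, taken
from a single level of energy $nu(k/\nu)+O(1)$. For $\cB_0$ this level is
chosen in $[U_2-1-w,U_2-1)$. As $\sigma<s(u)$, each cluster uses an
exponentially small fraction of its level, and we can take them disjoint.
For the same reason their Gibbs weights are exponentially small at any
temperature, because $\pi_i^\beta\le\exp[-\Seq(E_i)]$. The cluster $\cA$
contains the unused states with $|E_i-U_0|\le n^{2/3}$, and $\cR$ contains
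all the others. By Eq.~(\ref{eq:hoeffding}), $\pi^{\beta_0}(\cA)$ and
$\pi^{\beta_2}(\cR)$ are equal to one up to negligible terms.

The clusters are linked in the order $\cA,\cB_0,\dots,\cB_m,\cR$, and the
first three form a switch. At $T_1$,
\begin{equation}
  Z_\cA/Z_{\cB_0}\le\exp\left\{-n[\delta-\phi(0)]+O(n^{2/3})\right\} .
\end{equation}
Conditions (a), (b) and (c) therefore hold. At the end of aging, $P$ is
within $o(1)$ of the uniform distribution on $\cB_0$ in total variation. We
may replace it by this distribution, since the dynamics never increases the
total variation distance $d$. Such a replacement changes $E/n$ by $O(d)$.
It changes $S/n$ by $O(d+1/n)$, because
$|S(P)-S(P')|\le d\ln N+\ln2$.

At $T_2$ we define $\tau$ so that the rate $\cB_0\to\cB_1$ is $\nu/\tau$.
We choose the remaining heights so that all the following forward rates are
$\nu/\tau$ as well. The rate $\cB_0\to\cA$ is exponentially smaller, by
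Eq.~(\ref{eq:switch}). So are the other backward rates, because
\begin{equation}
  \ln\left[Z_{\cB_k}/Z(\beta_2)\right]=-n\phi(k/\nu)+O(1)
\end{equation}
is negative and increases with $k$ by steps of order $n$, while
$Z_\cR/Z(\beta_2)\to1$. When $n\to\infty$ at fixed $\nu$, the position
along the chain at time $\tau t$ therefore becomes a Poisson variable
$\mathcal N$ of mean $\nu t$, stopped when it reaches $\cR$.

This convergence is uniform on bounded time intervals. It extends to all
times, because at a large enough time the distribution is close to
$\pi^{\beta_2}$ in total variation, and then stays so. The entropy of
mixing between the clusters is at most $\ln(m+3)$. Hence $E/n$ and $S/n$
converge, uniformly in $t$, to the averages $\langle f(\mathcal N/\nu)
\rangle$ for $f=u$ and $f=\sigma$, with $f$ replaced by $f(\infty)$ when
its argument exceeds $\nu$.

Finally, $\mathcal N/\nu$ has mean $t$ and variance $t/\nu$, and $f$ is
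continuous and has a limit at infinity. Chebyshev's inequality shows that
these averages tend to $f(t)$, uniformly in $t$, when $\nu\to\infty$. This
is the approximation of Sz\'asz \cite{SZASZ}. Choosing $\xi$ small, then
$\nu$ large, then $n$ large proves Result II.

\section{Bound for a finite system}
\label{app:bound}

In this appendix and the next one, the star stands for $+$ or $-$. Let
$X_0$, $X_1$ and $X_2$ be the states occupied at the quench, at the end of
aging, and a time $t$ later. We denote their distributions by
$P^0=\pi^{\beta_0}$, $P^1$ and $P^2$. We introduce
\begin{align}
  \Sigma_a&=\ln\frac{P^{a-1}(X_{a-1})}{\pi^{\beta_a}(X_{a-1})}
  -\ln\frac{P^a(X_a)}{\pi^{\beta_a}(X_a)} \quad (a=1,2) ,\nonumber\\
  \Sigma_3&=\ln\frac{P^2(X_2)}{\pi^{\beta_*}(X_2)} .
\end{align}
The first two are the stochastic entropy productions of the two stages
\cite{SEIFERT}. Since $\pi^{\beta_a}$ is stationary during stage $a$, a
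direct summation gives $\langle e^{-\Sigma_a}\rangle=1$, and this also
holds for $a=3$. Each $\Sigma_a$ therefore has a nonnegative mean, its
negative part has a mean of at most 1, and $\Pr(\Sigma_a<-x)\le e^{-x}$.

Let $x_0=E_{X_0}-U_0$, $x_1=E_{X_1}-U_2$ and $x_2=E_{X_2}-U_*$. In the sum
$\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$ the unknown distributions $P^1$ and
$P^2$ cancel. The constant term is $\Delta-J(U_*)=0$, and we are left with
\begin{equation}
  \Sigma=(\beta_1-\beta_0)x_0-(\beta_1-\beta_2)x_1-(\beta_2-\beta_*)x_2 .
  \label{eq:Sigma}
\end{equation}
As $\langle x_0\rangle=\langle x_1\rangle=0$,
\begin{equation}
  \langle\Sigma\rangle=(\beta_2-\beta_*)\,[U_*-E(t)] .
  \label{eq:meanSigma}
\end{equation}
We have to prove that $\langle\Sigma\rangle\ge2\ln n-O(1)$, uniformly in
the rates and in $t$. We may therefore assume
$\langle\Sigma\rangle\le2\ln n$.

We need two inequalities. The first is that of Ref.~\cite{SHIRAISHI},
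\begin{equation}
  \langle\Sigma_a\rangle\ge D(P^{a-1}\|P^a) \qquad (a=1,2) .
  \label{eq:SS}
\end{equation}
To recall why it holds, let $\Gamma_{ij}$ be the transition probability
over half of the stage, and $P'=P^{a-1}\Gamma$. By detailed balance, the
entropy produced in the first half is the relative entropy between
$P^{a-1}_i\Gamma_{ij}$ and $P'_j\Gamma_{ji}$. Summing over $j$ can only
reduce it, and gives $D(P^{a-1}\|P^a)$. The second inequality follows by
grouping the states into a set $G$ and its complement:
\begin{equation}
  D(P\|P')\ge P(G)\ln\frac{1}{P'(G)}-\ln2 .
  \label{eq:binary}
\end{equation}

We set $\kappa=(1+\beta_1-\beta_0+|\beta_2-\beta_*|)/(\beta_1-\beta_2)$,
and we fix $\zeta>0$ such that $(\kappa+1)\zeta$ is smaller than $u_0-u_2$
and $|u_*-u_2|$. We define
\begin{align}
  G&=\{i:|E_i-U_*|>\zeta n\} ,\qquad q=P^2(G)+1/n ,\nonumber\\
  H&=\{i:E_i-U_2>\kappa\zeta n\} .
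\end{align}
By Eq.~(\ref{eq:hoeffding}), $\pi^{\beta_*}(G)$ is exponentially small.
Equation~(\ref{eq:binary}) then gives
\begin{equation}
  \langle\Sigma_3\rangle=D(P^2\|\pi^{\beta_*})\ge c\,nq-O(1) .
  \label{eq:S3}
\end{equation}
In particular $q=O(\ln n/n)$. Note also that $\ln(1/q)\le\ln n$.

The events $|x_0|>\zeta n$ and $\Sigma<-\zeta n$ have exponentially small
probabilities. If neither occurs and $X_2\notin G$, Eq.~(\ref{eq:Sigma})
implies $x_1\le\kappa\zeta n$. Thus $P^1(H)\le q$ for large $n$. On the
other hand $P^0(H)$ is exponentially close to one. From
Eqs.~(\ref{eq:SS}) and (\ref{eq:binary}) we get
\begin{equation}
  \langle\Sigma_1\rangle\ge\ln(1/q)-O(1) .
  \label{eq:S1}
\end{equation}

Next, $\langle|\Sigma|\rangle\le\langle\Sigma\rangle+6$, so that the event
$|\Sigma|>\zeta n$ has a probability $O(\ln n/n)$. If $|\Sigma|$, $|x_0|$
and $|x_2|$ are all at most $\zeta n$, Eq.~(\ref{eq:Sigma}) implies
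$|x_1|\le\kappa\zeta n$, and therefore $X_1\in G$. Thus
$P^1(G)=1-O(\ln n/n)$, whereas $P^2(G)\le q$. The same two inequalities
give
\begin{equation}
  \langle\Sigma_2\rangle\ge\ln(1/q)-O(1) .
  \label{eq:S2}
\end{equation}
Adding Eqs.~(\ref{eq:S3}), (\ref{eq:S1}) and (\ref{eq:S2}), we obtain
\begin{equation}
  \langle\Sigma\rangle\ge2\ln n+\left[c\,nq-2\ln(nq)\right]-O(1) .
\end{equation}
The bracket is bounded from below. With Eq.~(\ref{eq:meanSigma}), this
proves that no landscape goes beyond the values (\ref{eq:log}).

\section{A landscape which reaches the bound}
\label{app:optimal}

To avoid a loss of order $\sqrt n$, we give each initial energy its own
switch. Let $z$ run over the multiples of $w$ with $|z|\le n^{2/3}$, and
let $\cA_z$ be the set of all states in $[U_0+z,U_0+z+w)$. By
Eq.~(\ref{eq:hoeffding}) condition (a) holds, and
\begin{equation}
  \sum_za_z\,z=O(1) ,\qquad \sum_za_z\,z^2=O(n) .
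  \label{eq:moments}
\end{equation}

The clusters $\cB_z$ are disjoint subsets of the window of condition (b),
with sizes
\begin{equation}
  |\cB_z|=\left\lceil n^{1/2}\,e^{S_w-(\beta_1-\beta_0)z}\right\rceil .
\end{equation}
They fit in this window because $S_w=\Seq(U_2)-n\delta$. They are
exponentially large because $J(U_\pm)=\Delta$ can be written
\begin{equation}
  S_w+\beta_2(U_\pm-U_2)=\Seq(U_\pm) ,
  \label{eq:edge}
\end{equation}
which, for the lower sign, shows that $S_w/n>0$. Equation~(\ref{eq:window})
and the concavity of $\Seq$ give
$|\cA_z|\le c'n^{-1/2}\exp[\Seq(U_0)+\beta_0z]$. With Eq.~(\ref{eq:Sw}) we
find $Z_{\cA_z}/Z_{\cB_z}\le c'e^{-\beta_1b}/n$ at $T_1$, where $c'$ does
not depend on $b$. Condition (c) therefore holds if $b$ is a large enough
constant.

For a constant $M$ to be fixed below, let $y_z$ be the multiple of $w$
closest to
\begin{equation}
  \frac{(\beta_1-\beta_0)z-2\ln n-M(1+z^2/n)}{\beta_2-\beta_*} .
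  \label{eq:yz}
\end{equation}
We take $\cC_z$ in the window $[U_*+y_z,U_*+y_z+w)$, with the size
\begin{equation}
  |\cC_z|=\left\lceil n\,|\cB_z|\,e^{\beta_2(U_*+y_z-U_2)}\right\rceil .
\end{equation}
This ensures that $Z_{\cB_z}/Z_{\cC_z}=O(1/n)$ at $T_2$.

We must check that there is enough room for these clusters. Their windows
contain no state of the $\cA_z$ or $\cB_z$, since $u_-<u_2<u_0<u_+$. By
Eq.~(\ref{eq:window}) and a Taylor expansion of $\Seq$,
\begin{equation}
  \Omega(U_*+y_z)\ge c\,n^{-1/2}\,e^{\Seq(U_*)+\beta_*y_z-c'y_z^2/n} .
\end{equation}
Using Eqs.~(\ref{eq:edge}) and (\ref{eq:yz}), we deduce that $\cC_z$ takes
a fraction of its window which is at most
\begin{equation}
  c'\exp\left[-M(1+z^2/n)+c'y_z^2/n\right] .
\end{equation}
For fixed $M$ we have $y_z^2/n\le c'z^2/n+o(1)$, with $c'$ independent of
$M$, because $z^4/n^3\le n^{-1/3}$. For $M$ large, the fraction is
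therefore at most $c'e^{-M}$. For large $n$, the slope of (\ref{eq:yz})
with respect to $z$ is close to the nonzero constant
$(\beta_1-\beta_0)/(\beta_2-\beta_*)$. The number of values of $z$ which
share a window is thus bounded independently of $M$. Taking $M$ large
enough, we can choose the $\cC_z$ disjoint. The unused states form one more
cluster, which plays no role.

By Appendix~\ref{app:switch}, aging leaves the weights $a_z$ in the
clusters $\cB_z$, up to a total error $O(1/n)$. This error changes all
later energies by $O(1)$. At $T_2$ the logarithms of the rates
$\cB_z\to\cC_z$ differ from each other by $O(n^{2/3})$ only, since this is
true for the logarithms of the cluster sizes, for their energies, and hence
for the heights of the links. The rates $\cB_z\to\cA_z$ are smaller by a
factor $e^{-cn}$, according to Eq.~(\ref{eq:switch}).

Let $t$ be $n$ times the inverse of the smallest rate $\cB_z\to\cC_z$. At
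this time a negligible probability has returned to the $\cA_z$, and the
weight left in $\cB_z$ is at most
$a_z(e^{-n}+Z_{\cB_z}/Z_{\cC_z})=O(a_z/n)$. The rest is in $\cC_z$. With
Eq.~(\ref{eq:moments}) we finally get
\begin{align}
  E(t)&=U_*+\sum_za_z\,y_z+O(1) \nonumber\\
      &=U_*-\frac{2\ln n}{\beta_2-\beta_*}+O(1) ,
\end{align}
which completes the proof of Result III.

\end{document}
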